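\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage{url}

\newcommand{\ZZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof for matching integers to distinct multiples]{A short proof of the optimal bounds for matching integers to distinct multiples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(m)$ be the number of elements of an $m$-element set $A$ of positive integers that can always be matched to distinct multiples in an open interval of length $2\max A$. Answering a question of Erd\H{o}s, van Doorn, Li and Tang proved that
\[
f(m)=\min\bigl(m,\lceil 2\sqrt m\,\rceil\bigr).
\]
We give a shorter and self-contained proof. The upper bound comes from an explicit arithmetic progression with pairwise coprime terms. For the lower bound, we turn the elements of $A$ into edges of a graph and read off the matching from a spanning forest.
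\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given a finite set $A$ of positive integers and an interval $I$, a \emph{matching of size $r$} consists of $r$ distinct elements of $A$ and $r$ distinct integers in $I$, paired so that each chosen element of $A$ divides its partner. We write $f(m)$ for the largest $r$ such that a matching of size $r$ exists whenever $|A|=m$ and $I$ is an open interval of length $2\max A$.

The study of this function began in 1959 with the bound $f(m)\ge\sqrt m$ of Erd\H{o}s and Sur\'anyi \cite{ErdosSuranyi59}. A construction of Erd\H{o}s and Selfridge \cite{Erdos78,Erdos86} later gave $f(m^2)\le 2m$. The question of estimating $f(m)$, which is Problem \#650 in Bloom's collection \cite{Bloom650}, was settled by van Doorn, Li and Tang \cite{DLT}, who found an exact formula. Theirs is the only proof of the formula that we know of, and the purpose of this note is to simplify both of its halves.

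The upper bound in \cite{DLT} uses a two-dimensional progression whose terms may share factors. Its base point has to avoid certain residue classes modulo a set of exceptional primes, and a computation with $p$-adic valuations then verifies the hypothesis of the Chinese Remainder Theorem for non-coprime moduli. We use a single arithmetic progression with pairwise coprime terms, so that none of these steps is needed.

The lower bound in \cite{DLT} rests on the defect form of Hall's theorem. Most of the work occurs when $\max A$ divides the midpoint of $I$, where the remaining elements are sorted into three types and a collision is ruled out for each pair of types. We replace this analysis by one inequality, and Hall's theorem by a spanning tree. Beyond the existence of spanning trees, the only result we quote is the Chinese Remainder Theorem for pairwise coprime moduli.

\subsection{Origin of the ideas and verification}

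The plan of the upper bound, which is to gather the multiples into two small clusters, is that of Erd\H{o}s and Selfridge and of \cite{DLT}. Green and Ruzsa \cite[proof of Proposition~4.1]{GreenRuzsa} carried out such a plan with moduli taken from an arithmetic progression of primes, supplied by the Green--Tao theorem. Our construction adapts theirs, replacing the primes by the pairwise coprime numbers $1+k\cdot m!$ familiar from G\"odel's coding of finite sequences \cite{Godel}.

In the lower bound we keep three ideas from \cite{DLT}: representing an element by two multiples on opposite sides of the midpoint, applying the AM--GM inequality to the two sides, and matching $\max A$ to the midpoint when it divides it. The spanning tree argument in Lemma~\ref{lem:graph} is standard, and the fact it proves for connected graphs is used, for instance, in the analysis of cuckoo hashing \cite{KHK}. The new ingredient is the choice of edges \eqref{eq:long}. Unlike the proof in \cite{DLT}, ours has not been formally verified.

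\subsection{Paper organization}

Section~\ref{sec:statement} contains the theorem, its reduction to two inequalities, and a lemma on graphs. The two inequalities are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\section{Statement and deduction of the main result}\label{sec:statement}

\begin{theorem}[van Doorn, Li and Tang]\label{thm:main}
The equality
\[
f(m)=\min\bigl(m,\lceil 2\sqrt m\,\rceil\bigr)
\]
holds for all integers $m\ge1$.
\end{theorem}

Theorem~\ref{thm:upper} below states that $f(m)\le s+t$ whenever $st\ge m$. Put $r:=\lceil 2\sqrt m\,\rceil$ and take $s=\lfloor r/2\rfloor$ and $t=\lceil r/2\rceil$. Then $st=\lfloor r^2/4\rfloor\ge m$, so $f(m)\le r$. Trivially $f(m)\le m$ as well.

In the other direction, Theorem~\ref{thm:lower} states that $f(m)$ is at least
\[
g(m):=\min\bigl(m,2\sqrt m\bigr).
\]
Since $f(m)$ is an integer, these bounds together give Theorem~\ref{thm:main}.

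To prepare for the lower bound, note that $g(0)=0$ and that $g(m)/m$ is non-increasing for $m\ge1$. Hence, for non-negative integers $k$ and $l$, not both zero,
\begin{equation}\label{eq:subadd}
g(k)+g(l)\ge \frac{k}{k+l}\,g(k+l)+\frac{l}{k+l}\,g(k+l)=g(k+l).
\end{equation}

\begin{lemma}\label{lem:graph}
In a finite simple bipartite graph with $m$ edges, at least $g(m)$ of the edges can each be assigned one of their own endpoints, with no vertex used twice.
\end{lemma}

\begin{proof}
By \eqref{eq:subadd} we may treat the components separately, so suppose that the graph is connected and has $v$ vertices. Take a spanning tree and a root, and assign to each edge of the tree its endpoint farther from the root. This uses every vertex other than the root exactly once.

If the tree contains all $m$ edges, we are done. Otherwise, choose the root to be an endpoint of an edge outside the tree, and assign the root to that edge. Now $v$ edges have received an endpoint. If the two vertex classes have sizes $p$ and $q$, then $m\le pq$, and so $v=p+q\ge2\sqrt{pq}\ge2\sqrt m$.
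\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
If $m$, $s$ and $t$ are positive integers with $st\ge m$, then $f(m)\le s+t$.
\end{theorem}

\begin{proof}
Let $D:=m!$ and $M:=2mD+1$, and let $A$ consist of the $m$ numbers
\[
a_k:=M+kD\qquad(0\le k<m).
\]
These are pairwise coprime. Indeed, a prime dividing $a_k$ and $a_l$ with $k\ne l$ divides $(k-l)D$. As $k-l$ divides $D$, the prime then divides $D$, which is impossible because $a_k\equiv1\pmod D$.

Write each $k$ as $i_k+sj_k$ with $0\le i_k<s$ and $0\le j_k<t$. The Chinese Remainder Theorem gives an integer $z$ with $z\equiv i_kD\pmod{a_k}$ for all $k$. Then
\[
z-i_kD\qquad\text{and}\qquad z-i_kD+a_k=z+M+sj_kD
\]
are consecutive multiples of $a_k$. Since $a_k\ge M$, the preceding multiple is at most $z-M$, and the following one is at least $z+2M$. So every multiple of an element of $A$ in the interval $(z-M,z+2M)$ is one of the $s+t$ numbers
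\[
z-iD\quad(0\le i<s),\qquad z+M+sjD\quad(0\le j<t).
\]
This interval has length $3M>2M+2mD>2\max A$. It therefore contains an open interval of length $2\max A$, in which no matching has size greater than $s+t$.
\end{proof}

\begin{remark}
It is noted in \cite{DLT} that Theorem~\ref{thm:main} remains true for intervals of length $\lambda\max A$ with $2\le\lambda<3$. Our proof gives this too. For the upper bound, take any $M\equiv1\pmod D$ with $3M\ge\lambda(M+mD)$. The lower bound follows by passing to a subinterval.
\end{remark}

\section{The lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
The inequality $f(m)\ge g(m)$ holds for all integers $m\ge1$.
\end{theorem}

\begin{proof}
Let $A$ be a set of $m$ positive integers, put $n:=\max A$, and let $I=(c-n,c+n)$ with $c$ real. For $a\in A$, let $u_a$ be the multiple of $a$ with $u_a\le c<u_a+a$, and define the edge
\[
e_a:=\{u_a,\,u_a+a\}.
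\]
We call the distance between the endpoints of an edge its \emph{length}. The edges $e_a$ have different lengths, and each has one endpoint on either side of the cut between $(-\infty,c]$ and $(c,\infty)$. They thus form a simple bipartite graph. Moreover,
\[
c-n\le c-a<u_a\qquad\text{and}\qquad u_a+a\le c+a\le c+n,
\]
so both endpoints of $e_a$ lie in $I$, unless $a=n$ and $u_a=c$.

\medskip
\noindent
\emph{Case 1: $c\notin n\ZZ$.}
Both endpoints of every $e_a$ are multiples of $a$ in $I$. Lemma~\ref{lem:graph} therefore gives a matching of size at least $g(m)$.

\medskip
\noindent
\emph{Case 2: $c\in n\ZZ$.}
Match $n$ to $c$ and delete $e_n$. The other edges that contain $c$ are the $e_a$ with $a\mid c$ and $a<n$. Replace each of these by
\begin{equation}\label{eq:long}
e_a':=\{c-a,\,w_a\},\qquad\text{where $w_a$ is the largest multiple of $a$ in $I$.}
\end{equation}
As $a<n$, both $c-a$ and $c+a$ lie in $I$. So $e'_a$ again joins two multiples of $a$ in $I$, one below $c$ and one above. By the maximality of $w_a$, its length is
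\[
(w_a+a)-c\ge n.
\]
The new edges therefore differ from the retained edges, which have length less than $n$. They also differ from one another, since their left endpoints do.

We now have a simple bipartite graph with $m-1$ edges that avoids $c$. Applying Lemma~\ref{lem:graph} and adding the pair $(n,c)$, we obtain a matching of size at least $g(m-1)+1=g(m-1)+g(1)$. By \eqref{eq:subadd}, this is at least $g(m)$.
\end{proof}

\end{document}
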